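\documentclass[a4paper,12pt]{amsart}

\usepackage[english]{babel}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{hyperref}

\newcommand{\R}{{\mathbb R}}
\newcommand{\D}{{\mathcal D}}
\newcommand{\K}{{\mathcal K}}
\newcommand{\Gen}{{\mathcal G}}
\newcommand{\Ray}{{\mathcal R}}
\newcommand{\Lin}{{\mathcal L}}
\newcommand{\g}{{\mathfrak g}}
\newcommand{\kk}{{\mathfrak k}}
\newcommand{\ga}{\gamma}
\newcommand{\la}{\lambda}
\newcommand{\eps}{\varepsilon}

\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{teo}{Theorem}[section]
\newtheorem{prop}[teo]{Proposition}
\newtheorem{defi}[teo]{Definition}
\newtheorem{lemma}[teo]{Lemma}
\newtheorem{corol}[teo]{Corollary}

\begin{document}

\title{Convex sets in sub-Riemannian geometry}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We classify the geodesically convex subsets of equiregular sub-Riemannian
manifolds of rank $2$ and dimension at least $3$: apart from the whole manifold,
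they are isometric copies of intervals and circles. This extends to arbitrary
step a theorem of Monti and Rickly on the first Heisenberg group. In Carnot
groups of any rank, we determine all convex functions and, up to their boundary,
all convex sets of positive measure. No assumption is made on abnormal geodesics.
\end{abstract}

\maketitle

\section{Introduction}

A sub-Riemannian manifold is a connected smooth manifold $M$ together with a
bracket generating subbundle $\D\subset TM$ and a smooth scalar product on $\D$.
We denote by $r$ the rank of $\D$ and by $d$ the Carnot-Carath\'eodory distance.
A \emph{geodesic} is an isometric embedding of an interval into $(M,d)$. We say
that a set $C\subset M$ is \emph{convex} if any two of its points are joined by
at least one geodesic contained in $C$, and that a function $f:M\to\R$ is
\emph{convex} if any two points are joined by at least one geodesic along which
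$f$ is convex. Convex sets are thus the isometric images in $M$ of geodesic
metric spaces. Convexity is often defined by a requirement on \emph{all}
geodesics. In a complete manifold that notion is more restrictive, so our
results apply to it as well.

In a Riemannian manifold, every point has arbitrarily small convex
neighbourhoods. The picture in the first Heisenberg group is very different.
R.~Monti and M.~Rickly \cite{MR} proved, for the more restrictive notion, that
the only convex sets in this group are the empty set, points, arcs of geodesics
and the whole group, and that convex functions are constant. Their proof relies
on the explicit formulae for geodesics. The higher Heisenberg groups are
considered in \cite{PV}. Most of the work on convexity in Carnot groups deals
instead with the weaker horizontal notion of \cite{DGN}. Isometric embeddings
have been studied between Heisenberg groups and, more generally, between Carnot
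groups of step $2$ \cite{BFS,Hak}. We also mention that convex sets with empty
interior are trivial in generic Riemannian manifolds \cite{LyP}.

The problem addressed here is whether the theorem of Monti and Rickly is special
to the Heisenberg group. As far as we know, it has been open for general contact
$3$-manifolds and for Carnot groups of step $3$ and higher. In higher step there
is no usable description of geodesics. Abnormal geodesics need not be smooth
\cite{CJM}, even in Carnot groups of rank $2$ \cite{CLN}, and they can branch
\cite{RSS}. A priori, a convex set might consist only of such curves.

\medskip

Our first result solves the problem in rank $2$. Recall that $M$ is
\emph{equiregular} if, for each $i$, the brackets of length at most $i$ of
horizontal vector fields span a space of constant dimension. Points count as
intervals.

\begin{teo}\label{teo:two}
Let $M$ be an equiregular sub-Riemannian manifold of rank $2$ and dimension at
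least $3$, and let $C\subset M$ be a nonempty proper subset. Then $C$ is convex
if and only if it is isometric to an interval or to a circle with its length
distance.
\end{teo}

The theorem covers all nonabelian Carnot groups of rank $2$, all contact
$3$-manifolds, and all Engel and $(2,3,5)$ structures. Circles do occur, and the
assumptions on rank, dimension and equiregularity are all needed, see Section
\ref{sec:sharp}.

In higher rank there are more convex sets. A Carnot group $G$ splits
isometrically as $G=E\times N$, where the Euclidean space $E$ consists of the
central horizontal directions. Products $\Omega\times N$ with $\Omega\subset E$
convex are convex. We show that every convex set is either essentially of this
form or thin. A set is \emph{$\eta$-porous} if every ball of any radius $\rho$
contains a ball of radius $\eta\rho$ disjoint from the set. We denote by $m(G)$
the largest dimension of a proper subgroup of $G$ generated by a space of
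horizontal directions.

\begin{teo}\label{teo:carnot}
Let $G=E\times N$ be a Carnot group of rank $r$. There exist $\eta>0$ and an open
dense set $\Gen\subset G^{r+1}$ such that, for any convex set $C\subset G$, the
following four conditions are equivalent:
\begin{itemize}
\item[A)] There is a nonempty open convex set $\Omega\subset E$ such that
$\Omega\times N\subset C\subset\overline\Omega\times N$.
\item[B)] There are points $x_0,\ldots,x_r\in C$ with $(x_0,\ldots,x_r)\in\Gen$.
\item[C)] The set $C$ is not $\eta$-porous.
\item[D)] The set $C$ contains a $C^1$ submanifold of dimension larger than
$m(G)$.
\end{itemize}
\end{teo}

Porous sets are negligible and nowhere dense. Hence, if $E=\{0\}$, the only
convex set that has positive outer measure, or that contains $r+1$ generic
points, is $G$. For functions we obtain a complete answer, without any
continuity or measurability assumption.

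\begin{corol}\label{cor:functions}
A function on a Carnot group $E\times N$ is convex if and only if it has the form
$f(a,n)=F(a)$, where $F:E\to\R$ is convex.
\end{corol}

Both theorems rest on a constraint for convex sets with interior, which holds in
every sub-Riemannian manifold. The bracket of vector fields induces a
skew-symmetric bilinear map $L_x:\D_x\times\D_x\to T_xM/\D_x$. Let
$\K_x\subset\D_x$ be its kernel.

\begin{teo}\label{teo:inv}
Let $U$ be the interior of a convex subset of a sub-Riemannian manifold $M$, and
let $Y$ be a smooth horizontal vector field with $Y(x)\perp\K_x$ for all $x$.
Then every integral curve of $Y$ that meets $U$ is contained in $U$. In
particular, if $\K_x=\{0\}$ for all $x$, then $U=\emptyset$ or $U=M$.
\end{teo}

Theorem \ref{teo:inv} is proved in Section \ref{sec:interior}. By the adjoint
equation, the part of a covector that annihilates $\D$ can bend a normal curve
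as sharply as we wish. The curve can therefore be made to touch $\partial U$ from
the inside, which convexity forbids.

The harder task is to prove that a convex set has interior. Where the distance is
smooth, this follows from Krener's theorem, see Sections \ref{sec:interior} and
\ref{sec:generic}. A thin convex set, however, might contain no pair of points at
which the distance is smooth. In Sections \ref{sec:rays} and \ref{sec:subgroups}
we deal with this by studying all limits of rescaled copies of the set. The main
tool is Proposition \ref{prop:parallel}. It starts from geodesics issuing from
the points of a subgroup, chosen in an arbitrary and possibly nonmeasurable way,
and it produces in the limit a family of parallel half-lines. With its help we
turn a corner into a surface, and a homogeneous subgroup that is not horizontally
generated into a subgroup of larger dimension. In rank $2$, this process can only
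stop at the whole group. The proof of Theorem \ref{teo:two} is completed in
Section \ref{sec:two}. Section \ref{sec:examples} contains the proof of Corollary
\ref{cor:functions}, two further applications and some examples.

\medskip

We leave two questions aside. In rank $r\geq3$ we do not classify the convex sets
with empty interior, and we do not know whether $m(G)$ bounds their topological
dimension. Moreover, we exclude isometric circles in Carnot groups of rank $2$
only up to step $4$. On the existence of such circles in Carnot groups, see the
introduction of \cite{LP}.

\section{Convex sets with interior in sub-Riemannian manifolds}
\label{sec:interior}

In this section, $M$ is any sub-Riemannian manifold. Balls $B(x,\rho)$ are open.
Let $X_1,\ldots,X_r$ be a local orthonormal frame of $\D$, and let
$\nabla\varphi=\sum_i(X_i\varphi)X_i$ denote the horizontal gradient. A geodesic
satisfies $\dot\ga=\sum_ih_iX_i(\ga)$ with $|h|=1$ almost everywhere. By
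Pontryagin's Maximum Principle \cite{AS}, it has a nowhere vanishing Lipschitz
lift $\xi(t)\in T^*_{\ga(t)}M$ solving the adjoint equation. We use this equation
in terms of brackets, as in \cite[Section 2]{LLMV}: for every smooth vector field
$Y$,
\begin{equation}\label{adjoint}
\frac{d}{dt}\langle\xi,Y(\ga)\rangle
=\sum_{j=1}^rh_j\,\langle\xi,[X_j,Y](\ga)\rangle .
\end{equation}
Moreover, either $\langle\xi,X_i\rangle=h_i$ for all $i$, and the curve is
\emph{normal}, or $\langle\xi,X_i\rangle=0$ for all $i$, and the curve is
\emph{abnormal}. Every covector $\xi_0$ with
$\sum_i\langle\xi_0,X_i\rangle^2=1$ is the initial value of the lift of a unique
normal curve. Normal curves are smooth, and they are analytic if the frame is
analytic.

\begin{lemma}\label{lem:touch}
Let $U$ be the interior of a convex set $C$ and let $\ga$ be a normal curve. If
$\ga(t)\in U$ for all small $t\neq0$, then $\ga(0)\in U$.
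\end{lemma}

\begin{proof}
We use the classical calibration of normal curves, see \cite[Chapter 1]{Mont}.
The method of characteristics gives a smooth function $a$, defined near
$x=\ga(0)$, such that $|\nabla a|=1$ and $\ga$ is an integral curve of $\nabla a$
for small $|t|$. Choose $\rho>0$ so that $a$ is defined on $B(x,4\rho)$ and the
flow $\Phi_t(y)$ of $\nabla a$ is defined for $y\in B(x,\rho)$ and $|t|\le\rho$.
Fix $\eps\in(0,\rho)$ with $\Phi_{\pm\eps}(x)\in U$.

Let $y\in B(x,\rho)$. A unit speed horizontal curve of length at most $2\eps$
starting at $\Phi_{-\eps}(y)$ stays in $B(x,4\rho)$. Along it, $a$ increases by
at most the length, with equality only for an integral curve of $\nabla a$. Since
$a(\Phi_\eps(y))-a(\Phi_{-\eps}(y))=2\eps$, the only geodesic from
$\Phi_{-\eps}(y)$ to $\Phi_\eps(y)$ is $t\mapsto\Phi_t(y)$. For all $y$ near $x$,
its end-points belong to $U$, and thus $y\in C$.
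\end{proof}

\begin{proof}[Proof of Theorem \ref{teo:inv}]
We show that the closed set $F=M\setminus U$ is invariant under the flow of $Y$.
By Bony's theorem \cite[Th\'eor\`eme 2.1]{Bony}, applied in charts, it suffices
to check the following: if an open Euclidean ball is disjoint from $F$ and has a
point $x\in F$ on its boundary, then $Y(x)$ is tangent to that boundary. Write
the ball as $\{\varphi>0\}$, where $\varphi(y)=|x-c|^2-|y-c|^2$, and let
$\nu=\nabla\varphi(x)$. Since $Y\varphi(x)=\langle\nu,Y(x)\rangle$, it is enough
to prove that $\nu\in\K_x$.

Assume that $\nu\notin\K_x$. Then there are $w\in\D_x$ and a covector $\theta$
annihilating $\D_x$ such that $\langle\theta,L_x(w,\nu)\rangle\neq0$. As $L_x$ is
skew-symmetric, we can assume that $w\perp\nu$ and $|w|=1$. Let $w_i$ and $\nu_i$
be the components of $w$ and $\nu$ in the frame, and fix $\xi_0\in T_x^*M$ with
$\langle\xi_0,X_i\rangle=w_i$. For $\tau\in\R$, let $\ga$ be the normal curve
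with initial covector $\xi_0+\tau\theta$. We have
$(\varphi\circ\ga)'=\sum_ih_iX_i\varphi(\ga)$, which equals
$\langle w,\nu\rangle=0$ at $t=0$. By \eqref{adjoint},
\[
\begin{split}
(\varphi\circ\ga)''(0)
&=\sum_{i,j}w_iw_jX_jX_i\varphi(x)
+\sum_{i,j}w_j\nu_i\langle\xi_0+\tau\theta,[X_j,X_i](x)\rangle\\
&=c_0+\tau\langle\theta,L_x(w,\nu)\rangle,
\end{split}
\]
where $c_0$ does not depend on $\tau$. Choose $\tau$ making this number positive.
Then $\ga(t)\in\{\varphi>0\}\subset U$ for small $t\neq0$, and Lemma
\ref{lem:touch} gives $x\in U$, a contradiction.

The last claim of the theorem follows from the Chow-Rashevskii theorem.
\end{proof}

Next, we give a criterion for a convex set to have interior.

\begin{prop}\label{prop:krener}
Let $C\subset M$ be convex and let $x_0,\ldots,x_r\in C$. Assume that the
functions $f_i=d(x_i,\cdot)$, $i=1,\ldots,r$, are smooth near $x_0$ and that the
vectors $\nabla f_i(x_0)$ are linearly independent. Then $x_0$ belongs to the
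closure of the interior of $C$.
\end{prop}

\begin{proof}
Let $V$ be an arbitrarily small open neighbourhood of $x_0$, not containing
$x_1,\ldots,x_r$, on which the fields $Y_i=-\nabla f_i$ form a smooth frame of
$\D$. Let $y\in C\cap V$ and let $\ga$ be a geodesic in $C$ from $y$ to $x_i$.
Then $f_i(\ga(t))=f_i(y)-t$. Since $|\nabla f_i|\le1$, the curve $\ga$ is an
integral curve of $Y_i$ until it first leaves $V$. Hence $C\cap V$ is invariant
under the forward flows in $V$ of $Y_1,\ldots,Y_r$. These fields are bracket
generating. By Krener's theorem \cite{Kre}, see also \cite[Theorem 8.1]{AS}, the
set reached from $x_0$ by concatenating such flows has nonempty interior. So $V$
meets the interior of $C$.
\end{proof}

\section{Generic configurations in Carnot groups}\label{sec:generic}

In this section we prove the equivalence of A), B) and C) in Theorem
\ref{teo:carnot}. Let $G$ be a Carnot group with identity $e$, stratified Lie
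algebra $\g=\g_1\oplus\cdots\oplus\g_s$, and a scalar product on $\g_1$. We
identify tangent spaces with $\g$ by left translations. We denote by $\delta_\la$
the dilations and we let $\|g\|=d(e,g)$, so that $\|gh\|\le\|g\|+\|h\|$. The maps
$x\mapsto\delta_\la(gx)$ are called \emph{similarities}.

The projection $\pi:G\to G/[G,G]=\g_1$ preserves the length of horizontal curves.
Therefore, for a unit vector $X\in\g_1$, the horizontal line
$t\mapsto g\exp(tX)$ is the unique geodesic between any two of its points.

Let $E=\{X\in\g_1:[X,\g_1]=0\}$, and let $N$ be the subgroup generated by the
orthogonal complement $E^\perp$ of $E$ in $\g_1$. Then $G=E\times N$ as a group,
and $d^2=d_E^2+d_N^2$. Notice that $\K_x=E$ for all $x$.

A pair of distinct points is called \emph{smooth} if the distance is smooth near
it. We need the following results of A.~Agrachev, see
\cite[Theorem 1, Theorem $*$ and Lemma 2]{Agr}.

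\begin{teo}\label{teo:agr}
The set $\Sigma$ of all $y\in G$ such that $(e,y)$ is a smooth pair is open and
dense. The points of a smooth pair are joined by a unique geodesic, which is
normal. A smooth pair remains smooth under small perturbations of the two points
and $C^\infty$-small perturbations of the structure supported in a fixed compact
set, and the geodesic depends smoothly on these data.
\end{teo}

For $y\in\Sigma$, let $u(y)\in\g_1$ be the horizontal gradient of $\|\cdot\|$ at
$y$. As in the proof of Proposition \ref{prop:krener}, it is the final velocity
of the geodesic from $e$ to $y$. Both $\Sigma$ and $u$ are invariant under
dilations.

\begin{defi}
We denote by $\Gen$ the set of all $(x_0,\ldots,x_r)\in G^{r+1}$ such that
$x_i^{-1}x_0\in\Sigma$ for $i=1,\ldots,r$ and the vectors $u(x_i^{-1}x_0)$ are
linearly independent.
\end{defi}

\begin{lemma}\label{lem:generic}
The set $\Gen$ is open and invariant under similarities. For every $x_0\in G$,
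the set of all $(x_1,\ldots,x_r)$ with $(x_0,\ldots,x_r)\in\Gen$ is dense in
$G^r$.
\end{lemma}

\begin{proof}
Only density needs a proof. Since we can choose $x_1,\ldots,x_r$ one at a time,
it suffices to show that $u$ does not map a nonempty open set $O\subset\Sigma$
into a hyperplane $X^\perp$. Assume that it does. Let $y\in O$ and let $\ga$ be
the geodesic from $e$ to $y$. For $t$ near $\|y\|$ we have
$\dot\ga(t)=u(\ga(t))\perp X$. The curve $\ga$ is analytic, so $\dot\ga\perp X$
at all times. Hence $\pi(y)\perp X$ for all $y\in O$, which is impossible.
\end{proof}

Fix $(a_0,\ldots,a_r)\in\Gen$ with $\|a_i\|<1/2$, and fix $\eta\in(0,1/2)$ such
that
\begin{equation}\label{eta}
B(a_0,\eta)\times\cdots\times B(a_r,\eta)\subset\Gen .
\end{equation}

\begin{proof}[Proof of the equivalence of {\upshape A), B)} and {\upshape C)}]
A set with interior is not porous, so A) implies C). If C) holds, there is a ball
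$B(x,\rho)$ such that $C$ meets each of the balls
$B(x\delta_\rho(a_i),\eta\rho)\subset B(x,\rho)$. Then B) follows from
\eqref{eta} and from the invariance of $\Gen$.

Assume B). By Proposition \ref{prop:krener}, the interior $U$ of $C$ is nonempty.
Theorem \ref{teo:inv}, applied to the left invariant fields in $E^\perp$, shows
that $U=\Omega\times N$ for an open set $\Omega\subset E$. Each slice
$\{a\in E:(a,n)\in C\}$ is convex, because horizontal segments are unique
geodesics. Hence $C$ contains the open set $\mathrm{conv}(\Omega)\times N$, and
so $\Omega$ is convex. Finally, let $x_0\in C$. By Lemma \ref{lem:generic}, there
are $x_1,\ldots,x_r\in U$ with $(x_0,\ldots,x_r)\in\Gen$. Proposition
\ref{prop:krener} gives $x_0\in\overline U=\overline\Omega\times N$.
\end{proof}

\section{Geodesic rays and microsets}\label{sec:rays}

In this section we develop the tools needed for thin sets. Let $\Ray$ be the set
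of all geodesics $\ga:[0,\infty)\to G$ with $\ga(0)=e$. With the topology of
locally uniform convergence, it is compact and metrizable. The multiplicative
group $(0,\infty)$ acts continuously on $\Ray$ by
\[
\ga_\la(t)=\delta_\la\big(\ga(t/\la)\big).
\]
Let $\Lin\subset\Ray$ be the compact set of \emph{half-lines}
$t\mapsto\exp(tX)$, where $X\in\g_1$ and $|X|=1$. We fix a metric on $\Ray$ and
denote by $\Delta(\ga)$ the distance of $\ga$ from $\Lin$.

The next lemma is a one-sided form of the blow-down theorem of E.~Hakavuori and
E.~Le Donne \cite{HL2}. We include a proof, which follows theirs. The method of
cutting a curve and then correcting its end-point goes back to \cite{LM}, see
also \cite{HL1,MPV}.

\begin{lemma}\label{lem:recurrent}
Let $\ga\in\Ray$. If $\ga_{1/R_j}\to\ga$ for a sequence $R_j\to\infty$, then
$\ga\in\Lin$.
\end{lemma}

\begin{proof}
Let $\kk_1\subset\g_1$ be the span of the image of $\pi\circ\ga$, and choose
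times $0<t_1<\cdots<t_m$ such that the vectors $w_i=\pi(\ga(t_i))$ form a basis
of $\kk_1$. Let $\kk=\kk_1\oplus\kk_2\oplus\cdots$ be the stratified algebra
generated by $\kk_1$. The curve $\ga$ lies in the Carnot group $\exp\kk$ and is a
geodesic for the intrinsic distance of this group. Let $Q_\ell$ be the quotient
of $\exp\kk$ by the layers of degree larger than $\ell$, and let $\ell$ be the
least index such that $\ga$ projects to a geodesic of $Q_\ell$. If $\ell=1$, then
$\ga\in\Lin$. We assume that $\ell\geq2$ and we work in $Q_\ell$.

The projection of $\ga$ to $Q_{\ell-1}$ is not minimizing on some interval
$[0,T]$. Lifting a shorter curve to $Q_\ell$, we find $\eps>0$ and a central
element $Z\in\kk_\ell$ such that $\|\ga(T)\exp Z\|\le T-\eps$. Consequently,
\begin{equation}\label{gain}
\|\ga(t)\exp Z\|\le t-\eps\quad\text{for all }t\geq T.
\end{equation}

Let $R=R_j$ be large, and let $g_i=\ga(Rt_i)$ and $v_i=\pi(g_i)$. By assumption,
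$v_i/R\to w_i$. The linear map $(Y_1,\ldots,Y_m)\mapsto\sum_i[w_i,Y_i]$ from
$(\kk_{\ell-1})^m$ to $\kk_\ell$ is onto. Hence there are $Y_i\in\kk_{\ell-1}$
with
\[
\sum_{i=1}^m[v_i,Y_i]=-Z\quad\text{and}\quad Y_i=O(1/R).
\]
Let $y_i=\exp Y_i$ and $y_0=(y_1\cdots y_m)^{-1}$. In $Q_\ell$ we have
$g_iy_ig_i^{-1}=y_i\exp[v_i,Y_i]$, and the last factor is central. It follows
that
\[
g_m=y_0\,(g_1\exp Z)\,y_1\,(g_1^{-1}g_2)\,y_2\cdots(g_{m-1}^{-1}g_m)\,y_m .
\]
By \eqref{gain} and the triangle inequality,
$Rt_m=\|g_m\|\le Rt_m-\eps+\sum_{i=0}^m\|y_i\|$. The sum tends to $0$ as
$j\to\infty$, a contradiction.
\end{proof}

It follows that rays are almost straight at most scales, uniformly in the ray.

\begin{lemma}\label{lem:average}
We have
\[
\lim_{T\to\infty}\ \sup_{\ga\in\Ray}\
\frac1{\log T}\int_1^T\Delta(\ga_\la)\,\frac{d\la}{\la}=0 .
\]
\end{lemma}

\begin{proof}
Otherwise, the averages stay above some $\eps>0$ along sequences $\ga^j\in\Ray$
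and $T_j\to\infty$. Push forward the probability measure $d\la/(\la\log T_j)$ on
$[1,T_j]$ by the map $\la\mapsto\ga^j_\la$. A weak limit point of the resulting
measures is an invariant probability measure $\mu$ on $\Ray$ with
$\int\Delta\,d\mu\geq\eps$. By the Poincar\'e recurrence theorem for the map
$\ga\mapsto\ga_{1/2}$, the assumption of Lemma \ref{lem:recurrent} holds for
$\mu$-almost every $\ga$. Hence $\Delta=0$ almost everywhere, a contradiction.
\end{proof}

We endow the family of closed subsets of $G$ with Kuratowski convergence:
$A_j\to A$ if every point of $A$ is a limit of points $x_j\in A_j$, and every
limit of such points along a subsequence belongs to $A$. This space is compact
and metrizable, and similarities act on it by homeomorphisms. The following
terminology is due to H.~Furstenberg \cite{Fur}.

\begin{defi}
A \emph{microset} of a closed set $A\subset G$ is a limit of images of $A$ under
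similarities.
\end{defi}

A microset of a microset of $A$ is a microset of $A$. By the Arzel\`a-Ascoli
theorem, the closure of a convex set is convex, and so are all its microsets.

A \emph{homogeneous subgroup} is a subgroup $K=\exp\kk$, where $\kk\subset\g$ is
a subalgebra invariant under dilations. It is a \emph{Carnot subgroup} if $\kk$
is generated by $\kk\cap\g_1$. A \emph{cone} is a closed subset of $G$ invariant
under dilations. We write $k\ga\subset A$ when $k\ga(t)\in A$ for all $t$, and we
let $\R_+=[0,\infty)$.

\begin{prop}\label{prop:parallel}
Let $A\subset G$ be closed, let $K$ be a homogeneous subgroup, let $\Gamma$ be a
cone, and let $\ell>0$. Assume that for every $k$ in a neighbourhood of $e$ in
$K$ there is a geodesic $\ga:[0,\ell]\to\Gamma$ with $\ga(0)=e$ and
$k\ga\subset A$. Then there is a unit vector $X\in\g_1$ such that
$\exp X\in\Gamma$ and some microset of $A$ contains $K\exp(\R_+X)$.
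\end{prop}

\begin{proof}
Let $\Ray_\Gamma\subset\Ray$ be the compact invariant set of rays contained in
$\Gamma$, and let $\Theta$ be the compact set of unit vectors $X\in\g_1$ with
$\exp X\in\Gamma$. We pass to a microset three times.

\medskip

\textit{Step 1: rays.} Let $A_1$ be a limit of $\delta_{\la_j}A$, with
$\la_j\to\infty$. Given $k\in K$, apply the assumption at the points
$\delta_{1/\la_j}k$ and dilate by $\la_j$. By the Arzel\`a-Ascoli theorem, there
is $\ga\in\Ray_\Gamma$ with $k\ga\subset A_1$.

\medskip

\textit{Step 2: half-lines.} For $k\in K$ and $\la\geq1$, let
\[
\psi(k,\la)=\min\big\{\Delta(\ga_\la):\ga\in\Ray_\Gamma,\ k\ga\subset A_1\big\}.
\]
By the compactness of $\Ray_\Gamma$, the function $\psi$ is lower semicontinuous,
and hence Borel. By Lemma \ref{lem:average}, its logarithmic averages over
$\la\in[1,T]$ tend to $0$, uniformly in $k$. Let $|\cdot|$ denote a Haar measure
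on $K$, which is bi-invariant, and let $B_j=K\cap B(e,j)$. By Fubini's theorem,
for every integer $j\geq1$ there is $\la_j\geq1$ such that
\[
\int_{B_{j+1}}\psi(k,\la_j)\,dk\le\frac{|B_1|}{j\,|B_j|}.
\]
For $h\in B_j$ we have $B_1\,\delta_{1/\la_j}(h)\subset B_{j+1}$, and therefore
\[
\int_{B_1}\int_{B_j}\psi\big(k\,\delta_{1/\la_j}(h),\la_j\big)\,dh\,dk
\le\frac{|B_1|}{j}.
\]
So there is $k_j\in B_1$ such that the function
$\psi_j(h)=\psi(k_j\delta_{1/\la_j}(h),\la_j)$ has integral at most $1/j$ over
$B_j$. Along a subsequence, $\psi_j\to0$ almost everywhere on $K$, and the sets
$\delta_{\la_j}(k_j^{-1}A_1)$ converge to a microset $A_2$.

Let $h\in K$ be such that $\psi_j(h)\to0$, and let $\ga^j$ attain the minimum
defining $\psi_j(h)$. Then $h\ga^j_{\la_j}\subset\delta_{\la_j}(k_j^{-1}A_1)$,
and a subsequence of $\ga^j_{\la_j}$ converges to an element of
$\Ray_\Gamma\cap\Lin$. For a closed set $\Theta'\subset\Theta$, consider the
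closed set
\[
F(\Theta')=\big\{h\in K:h\exp(\R_+X)\subset A_2\text{ for some }X\in\Theta'\big\}.
\]
We have shown that $F(\Theta)$ has full measure. Hence $F(\Theta)=K$.

\medskip

\textit{Step 3: a common direction.} For each $j$, cover $\Theta$ with finitely
many closed subsets of diameter at most $1/j$. The corresponding closed sets $F$
cover $K$, so one of them, say $F(\Theta_j)$, has an interior point $h_j$ in $K$.
Choose $\rho_j>0$ so small that $h_j\delta_{\rho_j}(B_j)\subset F(\Theta_j)$.
Along a subsequence, the sets $\Theta_j$ converge to a single vector
$X\in\Theta$, and the sets $\delta_{1/\rho_j}(h_j^{-1}A_2)$ converge to a
microset $A_3$. For each $k\in B_j$, the set $\delta_{1/\rho_j}(h_j^{-1}A_2)$
contains a half-line issuing from $k$ with direction in $\Theta_j$. Therefore
$K\exp(\R_+X)\subset A_3$.
\end{proof}

We shall apply Proposition \ref{prop:parallel} with cones that force $X$ to lie
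outside the Lie algebra of $K$. In this case the map $(k,t)\mapsto k\exp(tX)$ is
an immersion near $(e,0)$, and so $K\exp(\R_+X)$ contains a submanifold of
dimension $\dim K+1$.

\section{Carnot subgroups in microsets of convex sets}\label{sec:subgroups}

In this section we complete the proof of Theorem \ref{teo:carnot} and we study
convex sets containing a corner. The first lemma is a weak form of the blow-up
theorem of V.~Magnani and D.~Vittone \cite{MV}. In this form it has a short proof
that applies to $C^1$ submanifolds.

\begin{lemma}\label{lem:manifold}
If a closed set $A\subset G$ contains a $C^1$ submanifold $S$ of dimension $m$,
then some microset of $A$ contains a homogeneous subgroup of dimension at least
$m$.
\end{lemma}

\begin{proof}
Let $\mathfrak f_i=\g_1\oplus\cdots\oplus\g_i$. The functions
$y\mapsto\dim(T_yS\cap\mathfrak f_i)$ are upper semicontinuous, so they are
constant near a point where their sum is minimal. After a translation, this point
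is $e$. On a compact neighbourhood $S_0$ of $e$ in $S$ there are then continuous
vector fields $Z_1,\ldots,Z_m$ and integers $d_1,\ldots,d_m$ such that, for each
$i$, the fields $Z_a$ with $d_a\le i$ form a frame of $TS\cap\mathfrak f_i$. Let
$W_a$ be the component of $Z_a(e)$ in $\g_{d_a}$. The vectors $W_a$ are linearly
independent, because $(T_eS\cap\mathfrak f_i)/(T_eS\cap\mathfrak f_{i-1})$
injects into $\g_i$.

Let $P$ be the set of all limits, as $\la\to\infty$, of points
$p_\la\in\delta_\la S_0$. Then $e\in P$. We claim that $p\in P$ implies
$p\exp(tW_a)\in P$ for all $t\in\R$. Let $p_\la\to p$. The points
$\delta_{1/\la}p_\la$ tend to $e$. By Peano's theorem, for large $\la$ there is a
curve $\sigma_\la:[-|t|,|t|]\to S_0$ with
\[
\sigma_\la(0)=\delta_{1/\la}p_\la,\qquad
\dot\sigma_\la=\la^{-d_a}Z_a(\sigma_\la),
\]
and these curves converge uniformly to $e$. The curve $\delta_\la\sigma_\la$ has
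velocity $\la^{-d_a}\delta_\la Z_a(\sigma_\la)$. This converges uniformly to
$W_a$, because $Z_a$ takes values in $\mathfrak f_{d_a}$. Hence
$\delta_\la\sigma_\la(t)\to p\exp(tW_a)$, as claimed.

Thus $P$ contains the subgroup generated by the one-parameter groups
$\exp(\R W_a)$, which is homogeneous and has dimension at least $m$. Any limit of
$\delta_{\la_j}A$ with $\la_j\to\infty$ contains $P$.
\end{proof}

\begin{prop}\label{prop:growth}
If a closed convex set $A\subset G$ contains a $C^1$ submanifold of dimension
$m$, then some microset of $A$ contains a Carnot subgroup of dimension at least
$m$.
\end{prop}

\begin{proof}
Among the homogeneous subgroups contained in microsets of $A$, let $K=\exp\kk$
have maximal dimension, and let $A'\supset K$ be a microset. By Lemma
\ref{lem:manifold}, $\dim K\geq m$. Let $H\subset K$ be the Carnot subgroup
generated by $\kk\cap\g_1$. We show that $H=K$.

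Assume that there is $w_0\in K\setminus H$. Let $h$ be a point of $H$ nearest to
$w_0$ and let $w=h^{-1}w_0\in K$. Then $w\neq e$, and $w$ belongs to the cone
\[
\Gamma=\big\{g\in G:d(g,H)=\|g\|\big\}.
\]
Every geodesic $\ga$ from $e$ to $w$ lies in $\Gamma$, because
\[
t\geq d(\ga(t),H)\geq d(w,H)-(\|w\|-t)=t .
\]
For every $k\in K$, the convex set $A'$ contains a geodesic from $k$ to $kw$. By
Proposition \ref{prop:parallel}, some microset contains $K\exp(\R_+X)$, where
$X\in\g_1$ and $d(\exp X,H)=1$. In particular $X\notin\kk$. By Lemma
\ref{lem:manifold}, a further microset contains a homogeneous subgroup of
dimension larger than $\dim K$. This contradicts the choice of $K$.
\end{proof}

\begin{proof}[End of the proof of Theorem \ref{teo:carnot}]
Clearly A) implies D). If D) holds, then $G$ is a microset of $\overline C$, by
Proposition \ref{prop:growth}. On the other hand, every microset of the closure
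of an $\eta$-porous set misses some ball of radius $\eta$ inside $B(e,1)$. Hence
C) holds.
\end{proof}

The next result uses the theorem of Hakavuori and Le Donne \cite{HL1} that
geodesics have no corners: a curve is not length minimizing if, at some interior
time, its left and right derivatives exist and are linearly independent.

\begin{prop}\label{prop:corner}
Let $X,Y\in\g_1$ be linearly independent unit vectors. If a closed convex set $A$
contains $\exp(\R_+X)$ and $\exp(\R_+Y)$, then some microset of $A$ contains a
submanifold of dimension $2$.
\end{prop}

\begin{proof}
By \cite{HL1}, $d(\exp X,\exp Y)<2$. Fix $c\in(0,1)$ with
$d(\exp X,\exp Y)<1+c$, and let
\[
\phi(t)=d\big(\exp X,\exp(tY)\big)-ct,\quad t\geq0 .
\]
We have $\phi(1)<1=\phi(0)$ and $\phi(t)\geq(1-c)t-1$. So $\phi$ attains its
minimum at some $b>0$. Let $p=\exp(-bY)\exp X\neq e$. The inequality
$\phi(b+\tau)\geq\phi(b)$ yields
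\begin{equation}\label{slope}
d\big(p,\exp(\tau Y)\big)\geq\|p\|-c|\tau|\quad\text{for all }\tau\geq-b .
\end{equation}
Consider the cone
\[
\Gamma=\big\{g\in G:d(g,\exp(\tau Y))\geq\|g\|-c|\tau|
\text{ for all }\tau\in\R\big\},
\]
and let $\ell=\min\{\|p\|,cb\}$. If $\ga$ is any geodesic from $e$ to $p$ and
$t\le\ell$, then $\ga(t)\in\Gamma$. Indeed, for $\tau\geq-b$ the required
inequality follows from \eqref{slope} and $d(\ga(t),p)=\|p\|-t$, while for
$\tau<-b$ its right hand side is negative.

Let $K=\exp(\R Y)$ and $A'=\exp(-bY)A$. For $\la\in(1/2,2)$, the convex set $A'$
contains the two points
\[
k=\exp\big((\la-1)bY\big)\quad\text{and}\quad
k\,\delta_\la(p)=\exp(-bY)\exp(\la X).
\]
Hence $k\ga\subset A'$ for some geodesic $\ga$ from $e$ to $\delta_\la(p)$, and
$\ga([0,\ell/2])\subset\Gamma$. These points $k$ fill a neighbourhood of $e$ in
$K$. By Proposition \ref{prop:parallel}, some microset contains
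$K\exp(\R_+X')$, where $|X'|=1$ and $\exp X'\in\Gamma$. Since $c<1$, the points
$\exp(\pm Y)$ do not belong to $\Gamma$. So $X'\notin\R Y$, and the claim
follows.
\end{proof}

\section{Convex sets in rank two}\label{sec:two}

In this section we prove Theorem \ref{teo:two}. We begin with a metric lemma.

\begin{defi}
A \emph{tripod} in a metric space is a triple of geodesics
$\alpha_1,\alpha_2,\alpha_3$, defined on an interval $[0,\ell]$ with $\ell>0$ and
issuing from the same point, such that $d(\alpha_i(t),\alpha_j(t))\geq t$ for all
$t$ and all $i\neq j$.
\end{defi}

\begin{lemma}\label{lem:metric}
A nonempty geodesic metric space $C$ without tripods is isometric to an interval
or to a circle with its length distance.
\end{lemma}

\begin{proof}
We can assume that $C$ has more than one point. Let $\ga:[a,b]\to C$ be a
geodesic, let $t\in(a,b)$, and let $2\rho=\min\{t-a,b-t\}$. Assume that some
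$p\in B(\ga(t),\rho)$ is not on $\ga$. A point $\ga(t')$ nearest to $p$ satisfies
$|t'-t|<2\rho$, so $t'\in(a,b)$. A geodesic $\sigma$ from $\ga(t')$ to $p$
satisfies $d(\sigma(\tau),\ga([a,b]))=\tau$. Then $\sigma$ and the curves
$\tau\mapsto\ga(t'\pm\tau)$ form a tripod for small $\tau$, which is excluded.
Hence $B(\ga(t),\rho)=\ga((t-\rho,t+\rho))$. In particular, $\ga((a,b))$ is open
in $C$.

Now let $x\in C$ be a point that is not interior to any geodesic, and let
$\alpha:[0,4\rho]\to C$ be a nonconstant geodesic issuing from $x$. The set
$\alpha((0,4\rho))$ is open and closed in $W=B(x,4\rho)\setminus\{x\}$. If
$0<d(x,y)<\rho$, a geodesic from $\alpha(\rho)$ to $y$ has length less than
$2\rho$ and avoids $x$. So it lies in $W$ and, being connected, it lies on
$\alpha$. Hence $B(x,\rho)=\alpha([0,\rho))$.

Thus $C$ is a connected one-dimensional Riemannian manifold, possibly with
boundary, and $d$ is its length distance. A parametrization by arc length
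identifies it with an interval or a circle.
\end{proof}

\begin{prop}\label{prop:tripod}
Let $G$ be a Carnot group of rank $2$ and step at least $2$. If a closed convex
set $A\subset G$ contains a tripod, then $A=G$.
\end{prop}

\begin{proof}
We can assume that the tripod issues from $e$. A limit $A_1$ of
$\delta_{\la_j}A$, with $\la_j\to\infty$, contains rays
$\beta^1,\beta^2,\beta^3\in\Ray$ with $d(\beta^i(t),\beta^k(t))\geq t$ for
$i\neq k$. By Lemma \ref{lem:average}, there are $\mu_j\geq1$ such that
$\sum_i\Delta(\beta^i_{\mu_j})\to0$. Hence a limit of $\delta_{\mu_j}A_1$ along a
subsequence contains three half-lines, whose directions satisfy
$d(\exp X_i,\exp X_k)\geq1$ for $i\neq k$. Among three distinct unit vectors, two
are linearly independent.

By Propositions \ref{prop:corner} and \ref{prop:growth}, some microset of $A$
contains a Carnot subgroup of dimension at least $2$. As the rank is $2$, this
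subgroup is $G$. So $A$ is not $\eta$-porous. Since $E=\{0\}$, Theorem
\ref{teo:carnot} gives $A=G$.
\end{proof}

We pass to manifolds. Let $M$ be equiregular and let $x\in M$. We recall the
nilpotent approximation, see \cite{Bel,Jean}. Privileged coordinates identify a
compact neighbourhood $V$ of $x$ with a neighbourhood of $e$ in a Carnot group
$G$ having the same rank and dimension as $M$. If $X_1,\ldots,X_r$ is an
orthonormal frame on $V$, then as $\la\to\infty$ the fields
$X_i^\la=\la^{-1}(\delta_\la)_*X_i$ converge in $C^\infty_{\mathrm{loc}}$ to a
left invariant orthonormal frame of $G$. The corresponding distances
\[
d_\la(p,q)=\la\,d(\delta_{1/\la}p,\delta_{1/\la}q)
\]
converge locally uniformly to the distance of $G$. For large $\la$, curves of
bounded $d_\la$-length starting in a bounded set remain in a bounded set. A
\emph{blow-up} of $C\subset M$ at $x$ is a limit of the sets
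$\delta_{\la_j}(\overline C\cap V)$, with $\la_j\to\infty$. Blow-ups exist by
compactness.

\begin{lemma}\label{lem:transfer}
Let $M$ be equiregular, of any rank, and let $A\subset G$ be a blow-up at $x$ of
a convex set $C\subset M$. Then $A$ is convex. If $C$ contains a tripod issuing
from $x$, then $A$ contains a tripod. If $A=G$, then $C$ has nonempty interior.
\end{lemma}

\begin{proof}
Every point of $A$ is a limit of points of $\delta_{\la_j}(C\cap V)$. Geodesics
for $d_{\la_j}$ with bounded end-points are bounded and uniformly Lipschitz in
coordinates. Up to a subsequence, they converge to a geodesic of $G$. This proves
the first two claims.

Assume that $A=G$. Let $(a_0,\ldots,a_r)\in\Gen$ and choose points
$a_i^j\in\delta_{\la_j}(C\cap V)$ converging to $a_i$. Using a fixed cut-off
function, glue the frame $X^{\la_j}_i$ to the frame of $G$ outside a large
bounded set. We obtain perturbations of $G$ that are supported in a fixed compact
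set and tend to zero in $C^\infty$. For large $j$, their distances agree with
$d_{\la_j}$ on a fixed ball containing $a_0,\ldots,a_r$. By Theorem
\ref{teo:agr}, for large $j$ and $i=1,\ldots,r$, the function
$d_{\la_j}(a_i^j,\cdot)$ is smooth near $a_0^j$. Its gradient at $a_0^j$ is the
final velocity of the geodesic from $a_i^j$ to $a_0^j$, so it converges to
$u(a_i^{-1}a_0)$. These $r$ gradients are therefore linearly independent for
large $j$, and Proposition \ref{prop:krener} applies to the points
$\delta_{1/\la_j}a_i^j\in C$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{teo:two}]
Intervals and circles are geodesic spaces, so their isometric images are convex.
Conversely, let $C$ be a nonempty convex set that is not isometric to an interval
or to a circle. By Lemma \ref{lem:metric}, it contains a tripod, issuing from a
point $x$. The group $G$ at $x$ has rank $2$ and dimension at least $3$. By Lemma
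\ref{lem:transfer} and Proposition \ref{prop:tripod}, any blow-up of $C$ at $x$
equals $G$, and so $C$ has nonempty interior.

Since $M$ is equiregular and $\D\neq TM$ is bracket generating, the map $L_y$ is
nonzero at every point $y$. A nonzero skew-symmetric bilinear map on a plane has
trivial kernel. By Theorem \ref{teo:inv}, $C=M$.
\end{proof}

\section{Examples and applications}\label{sec:examples}

\subsection{Convex functions on Carnot groups}

\begin{proof}[Proof of Corollary \ref{cor:functions}]
Geodesics of $E\times N$ project to affinely parametrized segments of $E$. So
functions of the stated form are convex.

Let $f$ be convex. Its sublevel sets $C_j=\{f\le j\}$, $j=1,2,\ldots$, are
convex. By Theorem \ref{teo:carnot}, the interior of $C_j$ is $\Omega_j\times N$,
where $\Omega_j\subset E$ is open, convex and possibly empty. By Baire's theorem,
every nonempty open subset of $G$ contains a ball in which some $C_j$ is dense.
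This $C_j$ is not porous, so the ball is contained in
$\overline{\Omega_j}\times N$. Hence the increasing union of the sets $\Omega_j$
is open, convex and dense in $E$, and thus equal to $E$.

It follows that $f$ is bounded above on each fibre $\{a\}\times N$. Moreover, $f$
is convex along horizontal lines, because they are unique geodesics. So $f$ is
constant on each horizontal line contained in a fibre. Any two points of a fibre
are joined by a chain of such lines, and therefore $f(a,n)=F(a)$. The function
$F$ is convex because the lines of $E\times\{e\}$ are horizontal.
\end{proof}

\subsection{Contact manifolds of any dimension}

\begin{corol}
Let $M$ be an equiregular sub-Riemannian manifold with $\K_x=\{0\}$ for all $x$,
for instance a contact manifold. Then the closure of any convex set $C\neq M$ has
Lebesgue measure zero.
\end{corol}

\begin{proof}
Lebesgue measure is locally doubling for $d$. If $\overline C$ has positive
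measure, it thus has a density point $x$ with respect to metric balls. In
privileged coordinates at $x$, the complement of $\delta_\la(\overline C\cap V)$
in any fixed bounded set has measure tending to $0$ as $\la\to\infty$. So every
blow-up of $C$ at $x$ equals $G$. Lemma \ref{lem:transfer} and Theorem
\ref{teo:inv} give $C=M$.
\end{proof}

\subsection{Carnot groups of rank 2 and step at most 4}

In these groups, which include the Engel and Cartan groups, the statement of
Monti and Rickly holds without change.

\begin{corol}
Let $G$ be a Carnot group of rank $2$ and step $2$, $3$ or $4$. A convex set
containing three points that do not lie on one geodesic is the whole group.
\end{corol}

\begin{proof}
By Theorem \ref{teo:two}, we only have to exclude isometric circles. Let
$\ga:\R\to G$ be the periodic unit speed parametrization of such a circle. Each
short arc of $\ga$ is normal or abnormal.

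Consider an abnormal arc, with lift $\xi$, and let $Z=[X_1,X_2]$, where $X_1,X_2$
is an orthonormal basis of $\g_1$. Equation \eqref{adjoint} with $Y=X_1,X_2$
gives $\langle\xi,Z\rangle=0$. On the other hand, by the integration formulae of
\cite{LLMV}, we have $\langle\xi,Z\rangle=P(\pi(\ga))$ for a polynomial $P$ of
degree at most $2$. Indeed, the functions $\langle\xi,[X_i,[X_j,Z]]\rangle$ are
constant, and they are symmetric in $i,j$ by the Jacobi identity, so it suffices
to integrate \eqref{adjoint} twice. If $P$ were zero, then $\xi$ would annihilate
all of $\g$. Hence the projection of the arc lies in a conic.

Near each of its points, the conic is an analytic arc or a pair of crossing
segments, and loops in such a set lift to loops in $G$. As $\ga$ is locally
injective, so is $\pi\circ\ga$. By \cite{HL1}, it does not turn at a crossing. So
abnormal arcs are analytic, as are normal ones, and $\ga$ is analytic on $\R$.

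If some arc is normal, then the whole of $\ga$ is normal by analyticity. This is
impossible, because normal loops in Carnot groups are constant \cite{LP}.
Otherwise, $\pi\circ\ga$ is a closed regular analytic curve in a conic, so it
runs one or more times around an ellipse and encloses a nonzero signed area. But
$G/\exp(\g_3\oplus\g_4)$ is the Heisenberg group, where the projection of a
closed horizontal curve encloses zero signed area.
\end{proof}

\subsection{Sharpness of the statements}\label{sec:sharp}

Circles must be allowed in Theorem \ref{teo:two}. On the sphere $S^3$ with its
standard contact structure, $d$ is not smaller than the round distance. Hence
horizontal great circles are isometrically embedded.

The Euclidean plane shows that the dimension must be at least $3$. Equiregularity
is needed as well. Consider $\R^3$ with the orthonormal Martinet frame
$X_1=\partial_x$, $X_2=\partial_y+x^2\partial_z$. The map
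$(x,y,z)\mapsto(|x|,y,z)$ preserves horizontal curves and their length. So the
half-space $\{x\geq0\}$ is convex. Here $\K$ is trivial outside the plane
$\{x=0\}$. Thus, in the last claim of Theorem \ref{teo:inv}, it is not enough to
assume that $\K$ is trivial on an open dense set.

Finally, let $G$ be a free Carnot group of rank $r\geq3$ and step $s\geq2$, so
that $E=\{0\}$. Let $H$ be the Carnot subgroup generated by a hyperplane of
$\g_1$. The orthogonal projection onto this hyperplane extends to a $1$-Lipschitz
homomorphism $G\to H$ that fixes $H$. Hence $H$ is convex, and Theorem
\ref{teo:two} fails in every rank $r\geq3$. Every proper Carnot subgroup is
contained in a subgroup of this type, so $\dim H=m(G)$. In free groups, the
dimension in condition D) of Theorem \ref{teo:carnot} is therefore optimal.

\end{document}
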